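\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pd}{\partial}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\JQH}{\mathcal{J}_{QH}}
\newcommand{\Jstd}{J_{\mathrm{std}}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Flexibility of quantum cohomology]{Flexibility of quantum cohomology for non-compact symplectic manifolds}
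\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the quantum cohomology of a non-compact symplectic manifold can change drastically with the almost complex structure, even among structures satisfying Gromov compactness. The key step is an extension theorem: a compatible almost complex structure on a convex domain extends to the whole manifold without acquiring new closed curves. In particular, every non-compact toric variety has a compatible integrable complex structure with undeformed quantum cohomology. For non-compact toric surfaces we determine all quantum products that occur. For toric Calabi--Yau threefolds, every finitely supported collection of integers occurs as the genus zero Gopakumar--Vafa invariants.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Overview}

Let $(X, \omega)$ be a connected non-compact symplectic manifold of dimension $2n$, without boundary. All almost complex structures will be $\omega$-compatible. To count $J$-holomorphic spheres in $X$ one must stop them from escaping. Following Smith \cite[\S4.1]{Smith}, write $\JQH$ for the set of $J$ such that the stable spheres of bounded area meeting any given compact set all lie in some larger compact set. Each $J \in \JQH$ defines a product on $H^*(X; \Lambda_0)$, where $\Lambda_0$ is the Novikov ring over $\C$ in the variable $T$. We denote the resulting algebra by $QH^*(X, J)$.

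When $X$ is a toric variety whose moment polyhedron has a vertex, Smith identifies $QH^*(X, \Jstd)$ with the Jacobian ring of the superpotential, where $\Jstd$ is the standard complex structure. He leaves open what happens on the other components of $\JQH$. The purpose of this paper is to show that the answer is governed by flexibility, and to give it completely for toric surfaces.

By a \emph{domain} we mean a compact codimension-zero submanifold of $X$ with smooth boundary. It may be disconnected or empty. We call a domain $V$ \emph{non-enclosing} if no component of $X \setminus V$ is relatively compact. Our main theorem says that any convex domain of this kind can be made to contain all of the closed curves in $X$.

\begin{mthm}
\label{thmMain}
Let $V \subset X$ be a non-enclosing domain. Let $J_0$ be an almost complex structure and $\phi_0$ a smooth function, both defined near $V$, such that $V = \{\phi_0 \leq 0\}$ and $\phi_0$ is strictly $J_0$-plurisubharmonic near $\pd V$. Then there exist $J$ and $\phi$ on the whole of $X$, agreeing with $J_0$ and $\phi_0$ near $V$, such that $\phi$ is positive and strictly $J$-plurisubharmonic on $X \setminus V$. Every non-constant closed connected $J$-holomorphic curve lies in $V$, so $J \in \JQH$.

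If $X$ is the interior of a compact manifold with boundary and $J_0$ is defined on all of $X$, then we may take $J = f^*J_0$ for a symplectic immersion $f : X \rightarrow X$. In particular, $J$ is then integrable if $J_0$ is.
\end{mthm}

The function $\phi$ is not required to be proper, and nothing is assumed about the ends of $X$. The proof has two ingredients. Holonomic approximation extends $\phi_0$ to a thin neighbourhood of a skeleton of $X$ (Lemma \ref{lemHandle}). A symplectic immersion then folds the rest of $X$ into that neighbourhood (Lemma \ref{lemCollar}).

The simplest choices of $V$ already remove all quantum corrections:

\begin{mcor}
\label{corClassical}
There exists $J \in \JQH$ with no non-constant closed curves, so that $QH^*(X, J)$ is the classical cohomology ring. If $n \geq 2$ and $L \subset X$ is a closed Lagrangian, we may also arrange that no non-constant compact $J$-holomorphic curve has boundary on $L$. For toric $X$ we may take $J$ to be integrable.
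\end{mcor}

\begin{proof}
For the first statement take $V = \emptyset$. For the second, choose any $J_0$ and let $\phi_0 = \operatorname{dist}(\cdot, L)^2 - \eps$, using the metric defined by $J_0$. Since $L$ is totally real, $\phi_0$ is strictly plurisubharmonic on the tube $V = \{\phi_0 \leq 0\}$ for small $\eps$. The tube is non-enclosing because $L$ has codimension at least $2$. The resulting $\phi$ is strictly plurisubharmonic everywhere, and $\diff \phi$ vanishes along $L$. Stokes's theorem gives $\int u^* \diff \diff^c \phi = 0$ for any compact curve $u$ with (possibly empty) boundary on $L$, so $u$ is constant. For the last statement, a toric variety is the interior of a compact manifold with boundary, and we take $J_0 = \Jstd$.
\end{proof}

\begin{ex}
\label{exBlowup}
Let $X$ be the total space of $\mathcal{O}_{\P^1}(-1)$, with exceptional curve of area $1$. The standard quantum cohomology is $\Lambda_0[E]/(E^2 - TE)$ \cite[\S1.1]{Smith}. Corollary \ref{corClassical} gives a second K\"ahler structure, with the same symplectic form, whose quantum cohomology is $\Lambda_0[E]/(E^2)$. The two rings are not isomorphic, since only the first is reduced.
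\end{ex}

These two rings are the only possibilities for $\mathcal{O}_{\P^1}(-1)$, as a special case of the next result. Let $X$ be a non-compact toric surface whose polyhedron has a vertex. Call $A \in H_2(X; \Z)$ \emph{exceptional} if $A \cdot A = -1$ and $c_1(A) = 1$, and write $\PD(A) \in H^2(X)$ for the class $B \mapsto A \cdot B$. For a set $S$ of pairwise orthogonal exceptional classes, define
\begin{equation}
\label{eqStarS}
a *_S b = \sum_{A \in S} a(A)\, b(A)\, T^{\omega(A)} \PD(A) \qquad \text{for } a, b \in H^2(X).
\end{equation}
Since $H^*(X) = H^0(X) \oplus H^2(X)$, this specifies a unital product. Let $Y$ be the minimal model of $X$, and let $k$ be the number of blow-ups needed to obtain $X$ from $Y$.

\begin{mthm}
\label{thmSurfaces}
The quantum products on $X$ defined by elements of $\JQH$ are exactly the following.
\begin{enumerate}[(a)]
\item If $Y \neq \P^1 \times \C$, the products $*_S$. There are $2^k$ of them.
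\item If $Y = \P^1 \times \C$, the products $*_S$ together with the standard product. There are $3^k + 1$ of them.
\end{enumerate}
\end{mthm}

The finiteness here comes from positivity of intersections, and it fails completely one dimension higher:

\begin{mthm}
\label{thmThreefolds}
Let $X$ be a connected non-compact symplectic $6$-manifold. Let $A_1, \dots, A_r$ be spherical homology classes with $c_1(A_i) = 0$ and $\omega(A_i) > 0$, and let $n_1, \dots, n_r$ be any integers. Then there exists $J \in \JQH$ whose genus zero Gromov--Witten invariant in each non-zero class $A$ is
\[
\sum_{(i, d) \,:\, dA_i = A} \frac{n_i}{d^3},
\]
where $d$ ranges over positive integers. For $a, b \in H^2(X)$ its quantum product is
\[
a * b = a \cup b + \sum_{i=1}^r n_i\, a(A_i)\, b(A_i)\, \frac{T^{\omega(A_i)}}{1 - T^{\omega(A_i)}} \PD(A_i).
\]
\end{mthm}

\begin{ex}
For the canonical bundle of $\P^2$, with hyperplane class $H$ and lines of area $1$, we can realise
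\[
H * H = \Big( 1 - 3 \sum_{d \geq 1} n_d\, d^3 \frac{T^d}{1 - T^d} \Big) H^2
\]
for every finitely supported sequence of integers $n_d$. Thus $\JQH$ has infinitely many components.
\end{ex}

\begin{rmk}
As in the cobordism argument for invariance of the product, `component' refers to paths in $\JQH$ along which the confining compact sets can be chosen uniformly.
\end{rmk}

These results have definite limits. We do not classify the possible products in complex dimension three or more, and Theorem \ref{thmThreefolds} only prescribes finitely many non-zero invariants. We also obtain no new computation for the standard complex structure.

\subsection{Structure of the paper}

The remainder of the introduction explains the bearing of these results on mirror symmetry and places them in the literature. Section \ref{secBackground} collects the facts about plurisubharmonic functions and curve counts that we use. Theorem \ref{thmMain} is proved in Section \ref{secProof}, which involves no moduli spaces. Sections \ref{secSurfaces} and \ref{secThreefolds} prove Theorems \ref{thmSurfaces} and \ref{thmThreefolds}. Section \ref{secFurther} gives a condition on $J$ which rules out the flexibility and restores mirror symmetry.

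\subsection{Mirror symmetry motivation}

Closed-string mirror symmetry equates a ring built from holomorphic spheres with the Jacobian ring of a function $W$ built from holomorphic discs. For compact $X$ the first of these depends only on $\omega$. One might hope that for non-compact $X$ the same holds as soon as the counts make sense. Our results show that it does not, and that the mirror belongs to $X$ together with a restriction on $J$ at infinity.

The same is true of the discs. In \cite[\S4.3]{Smith} the set $\mathcal{J}_{HF} \subset \JQH$ consists of the structures which also confine discs on a toric fibre $L$, and the monotone mirror theorem is extended to the subset $\mathcal{J}_W$ on which $W$ takes its standard value. Corollary \ref{corClassical} produces an element of $\mathcal{J}_{HF}$ with $W = 0$, so $\mathcal{J}_W \neq \mathcal{J}_{HF}$ for every non-compact toric variety of complex dimension at least $2$. By Example \ref{exBlowup}, the restriction to $\mathcal{J}_W$ cannot simply be dropped.

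Theorem \ref{thmSurfaces} describes the intermediate possibilities. After inverting $T$, each $A \in S$ gives an idempotent $T^{-\omega(A)}\PD(A)$ for $*_S$, which splits off a field factor. In case (a) the standard product has $k$ such factors, and any subset of them can be switched off by changing $J$.

\subsection{Relation to other works}

The description of toric quantum cohomology as a Jacobian ring is due to Fukaya--Oh--Ohta--Ono \cite{FOOO} in the general compact case and to Smith \cite{Smith} in the non-compact case. Ritter--\v{Z}ivanovi\'c \cite{RZ} give presentations of both quantum and symplectic cohomology for semiprojective toric manifolds. Gromov--Witten invariants of geometrically bounded manifolds were constructed by Lu \cite{Lu}, and Groman \cite[Theorem 4.14]{Groman} proved that they are independent of the geometrically bounded almost complex structure. Our results show that Gromov compactness alone cannot replace the boundedness in Groman's theorem.

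Both tools behind Theorem \ref{thmMain} are known. The holonomic approximation theorem is due to Eliashberg--Mishachev \cite{EM}. The flexibility of equidimensional symplectic immersions of open manifolds goes back to Gromov \cite[\S3.4.2]{Gromov}; see also \cite{DI} and the statement in \cite[Theorem 2.9]{Mukherjee}. We prove from scratch the relative form that we need, but claim no novelty for the folding idea. What we add is the use of these tools to prescribe the closed curves, and the resulting statements about quantum cohomology.

The first part of Corollary \ref{corClassical} can be seen more directly for $\mathcal{O}_{\P^1}(-1)$ using symplectic excision \cite{KT}: removing a proper ray which starts on the exceptional curve does not change the symplectomorphism type. Finally, the negative invariants in Theorem \ref{thmThreefolds} come from counting curves in a two-parameter family of surfaces, a device used by Bryan--Leung \cite{BL}.

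\section{Background}
\label{secBackground}

\subsection{Plurisubharmonic functions}

For a function $\phi$ put $\diff^c \phi = \diff \phi \circ J$. Its \emph{Levi form} is
\[
L_\phi(v) = -\diff \diff^c \phi (v, Jv),
\]
and $\phi$ is \emph{strictly plurisubharmonic} where $L_\phi$ is positive definite. For a $J$-holomorphic map $u$ with local coordinate $x + iy$, the Laplacian of $\phi \circ u$ is $L_\phi(\pd_x u)$.

The Levi form at a point depends linearly on the $2$-jet of $\phi$. At a critical point it equals $\operatorname{Hess}\phi(v, v) + \operatorname{Hess}\phi(Jv, Jv)$. Hence the set
\begin{equation}
\label{eqRelation}
\mathcal{R} = \{ \text{$2$-jets with positive value and positive definite Levi form} \}
\end{equation}
is open in the bundle of $2$-jets, and its fibres are non-empty and convex.

\begin{lem}
\label{lemMax}
Suppose $\phi \leq 0$ on $V$, and $\phi$ is positive and strictly plurisubharmonic on $X \setminus V$. Then every non-constant closed connected (possibly nodal) $J$-holomorphic curve $u$ lies in $V$.
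\end{lem}

\begin{proof}
Otherwise $\phi \circ u$ has a positive maximum. By connectedness it is attained at a point of a non-constant component. Near this point $\phi \circ u$ is subharmonic, hence constant. Strict plurisubharmonicity then forces $\diff u = 0$ nearby, which contradicts unique continuation.
\end{proof}

\subsection{Curve counts}

For $J \in \JQH$ the quantum product is defined by
\[
\int_X (a * b) \cup c = \sum_A \langle a, b, c \rangle_A\, T^{\omega(A)}
\]
for $a, b \in H^*(X)$ and $c \in H^*_c(X)$. The three-point invariant only involves stable maps meeting the support of a representative of $c$. As in \cite{Smith}, we take the construction of virtual classes \cite{FO} as given. We use only the following standard properties.

\begin{enumerate}[(G1)]
\item A compact open subset of a moduli space of stable spheres, possibly with a point constraint, has a well-defined contribution. This depends only on $(\omega, J)$ near the curves in the subset, and is additive over disjoint unions. It is the usual signed count when the curves are regular. It is constant in a family $(\omega_s, J_s)$, provided the subsets sweep out a compact open subset of the parametrised moduli space.
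\item The dimension and divisor axioms hold, and the product is associative and unital.
\item In the total space of $\mathcal{O}_{\P^1}(-1)^{\oplus 2}$, the degree $d$ covers of the zero section contribute $1/d^3$. This is the Aspinwall--Morrison formula \cite{Voisin}.
\end{enumerate}

By (G1) and Gromov compactness, a contribution can be computed by perturbing $J$ slightly to some $J'$ and counting those $J'$-curves which lie near the original ones. It does not matter whether $J'$ belongs to $\JQH$.

\section{The proof of Theorem \ref{thmMain}}
\label{secProof}

\subsection{Folding}

We start in the plane, with coordinates $(x, y)$.

\begin{lem}
\label{lemPlane}
For any $a, \eps > 0$ there is an area-preserving immersion $\psi : (-a, a) \times \R \rightarrow \R^2$ which is the identity on $\{y \leq \eps/4\}$ and maps $\{y > 0\}$ into $(-a, a) \times (0, \eps)$.
\end{lem}

\begin{proof}
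Choose a unit speed curve $\gamma : \R \rightarrow \R^2$ with $\gamma(y) = (0, y)$ for $y \leq \eps/2$, which afterwards stays in a compact subset of $(-a, a) \times (0, \eps)$ and eventually runs round a small circle for ever. Its curvature is bounded. Let $\nu(y)$ be its unit normal, equal to $(1, 0)$ for $y \leq \eps/2$. Take a smooth function $\lambda : \R \rightarrow [\lambda_0, 1]$ which is $1$ for $y \leq \eps/4$ and $\lambda_0$ for $y \geq \eps/2$, and put
\[
\theta(x, y) = \gamma(y) + \lambda(y)\, x\, \nu(y).
\]
For $y \leq \eps/2$ the Jacobian $j$ of $\theta$ is $\lambda(y)$. For $y \geq \eps/2$ it is $\lambda_0(1 + O(\lambda_0))$, uniformly in $(x, y)$. So for small $\lambda_0 > 0$ we have $j \geq \lambda_0/2$ everywhere, and $\theta$ maps $\{y > 0\}$ into $(-a, a) \times (0, \eps)$.

The map $\sigma(x, y) = (x, \int_0^y j(x, y')\, \diff y')$ is therefore a diffeomorphism of $(-a, a) \times \R$ with Jacobian $j$. It is the identity on $\{y \leq \eps/4\}$ and preserves $\{y > 0\}$. Take $\psi = \theta \circ \sigma^{-1}$.
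\end{proof}

\begin{defn}
Let $A \subset B$ be compact subsets of $X$. We say that $B$ \emph{folds onto} $A$ if, for every open neighbourhood $U$ of $A$, there is a symplectic immersion $g$ from a neighbourhood of $B$ into $U$ which is the identity near $A$ and satisfies $g^{-1}(A) = A$.
\end{defn}

This relation is transitive. Indeed, suppose $C$ folds onto $B$ and $B$ folds onto $A$. Choose $g$ as above, and then fold $C$ into the open set on which $g$ is defined, by some $g'$. The composite $g \circ g'$ is the identity near $A$. Its preimage of $A$ is $(g')^{-1}(A)$, which equals $A$ because $(g')^{-1}(B) = B$ and $g'$ fixes $B$.

By a \emph{box} we mean an open set $\Omega \subset X$ with Darboux coordinates $(x, y, w)$ identifying it with $(-a, a) \times (-b, b) \times D$, where $D \subset \R^{2n-2}$ is an open ball.

\begin{lem}
\label{lemBump}
Let $A \subset B$ be compact. Suppose that the closure of $B \setminus A$ lies in a box $\Omega$ for which $A \cap \Omega = \{y \leq 0\}$. Then $B$ folds onto $A$.
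\end{lem}

\begin{proof}
Choose a slightly smaller box $\Omega' = (-a', a') \times (-b', b') \times D'$, relatively compact in $\Omega$, which still contains the closure of $B \setminus A$. Given $U$, choose $\eps \in (0, b')$ with $[-a', a'] \times [0, \eps] \times \overline{D'} \subset U$. Let $\psi$ be given by Lemma \ref{lemPlane} for $a'$ and $\eps$, and let
\[
Z = [-a', a'] \times [\eps/4, b'] \times \overline{D'}.
\]
This is a compact set disjoint from $A$. Define $g$ to be the identity on $U \setminus Z$ and $\psi \times \mathrm{id}$ on $\Omega'$. On the overlap we have $y < \eps/4$, so the definitions agree. The two open sets cover $B$, and the first is a neighbourhood of $A$. Points of $\Omega'$ with $y \leq 0$ are fixed, and those with $y > 0$ are sent into $U \setminus A$. So $g$ has the required properties.
\end{proof}

\subsection{The main lemmas}

For domains $W \subset \Int W'$, we say that $W' \setminus \Int W$ is a \emph{collar} if it is a product cobordism from $\pd W$ to $\pd W'$.

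\begin{lem}
\label{lemCollar}
If $W' \setminus \Int W$ is a collar then $W'$ folds onto $W$.
\end{lem}

\begin{proof}
Extend the collar coordinate to a function $h$ without critical points on a neighbourhood of the collar, with $h = 0$ on $\pd W$ and $h = 1$ on $\pd W'$. Put $W_t = W \cup \{0 \leq h \leq t\}$. By transitivity and compactness of $[0, 1]$, it is enough to fix $t_0 \in [0, 1]$ and show that $W_t$ folds onto $W_s$ whenever $s \leq t$ in $[0, 1]$ are both close to $t_0$.

Each point of $\Sigma = h^{-1}(t_0)$ is the centre of a box in which $y = h - t_0$. Choose finitely many such boxes $\Omega_1, \dots, \Omega_m$ whose concentric half-size boxes cover $\Sigma$. Choose smooth functions $\rho_i \geq 0$, compactly supported in these half-size boxes, whose sum is at most $1$ everywhere and equals $1$ near $\Sigma$. Define
\[
h_i = h - s - (t - s)(\rho_1 + \dots + \rho_i) \qquad \text{and} \qquad A_i = W_s \cup \{h_i \leq 0\}.
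\]
For $s$ and $t$ close to $t_0$ we have $W_s = A_0 \subset A_1 \subset \dots \subset A_m = W_t$. The closure of $A_i \setminus A_{i-1}$ lies in $\supp \rho_i$. By Lemma \ref{lemBump} and transitivity, it remains to find a box containing $\supp \rho_i$ whose $y$-coordinate is $h_{i-1}$.

As $s, t \rightarrow t_0$, the function $y' = h_{i-1}$ converges smoothly to the coordinate $y$ of $\Omega_i$. Its Hamiltonian vector field $\xi$, defined by $\iota_\xi \omega = \diff y'$, converges to $\pd_x$. Let $x'$ be the time taken to reach a point by flowing along $\xi$ from the hypersurface $\{x = 0\}$, and let $w'$ be the $w$-coordinate of the starting point. On any fixed compact subset of $\Omega_i$ the functions $(x', y', w')$ are eventually defined and converge smoothly to $(x, y, w)$.

They are Darboux coordinates. Indeed, $\omega - \diff x' \wedge \diff y'$ is closed and annihilated by $\xi$, and it restricts on $\{x = 0\}$ to the standard form in $w$. The three-quarter-size box in these coordinates contains $\supp \rho_i$ when $s$ and $t$ are close enough to $t_0$.
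\end{proof}

The second lemma uses the holonomic approximation theorem, in the following relative form \cite[Theorem 3.1.1 and the remarks following it]{EM}. Let $D$ be a compact polyhedron of positive codimension in a manifold, and let $\mathcal{F}$ be a section of a jet bundle near $D$ which is holonomic near a subpolyhedron $B$. Then there is an arbitrarily $C^0$-small diffeotopy $\eta^\tau$, fixed near $B$, and a holonomic section near $\eta^1(D)$ which is arbitrarily $C^0$-close to $\mathcal{F}$ and equals $\mathcal{F}$ near $B$.

Fix the domain $V$ of Theorem \ref{thmMain}. Given $J$, call a function \emph{good} if it is positive and strictly plurisubharmonic at every point outside $V$ where it is defined.

\begin{lem}
\label{lemHandle}
Let $W \subset \Int W'$ be domains containing $V$, such that every component of $W' \setminus \Int W$ meets $\pd W'$. Let $J$ be an almost complex structure on $X$, and let $\phi$ be a good function near $W$. Then there is a domain $W''$, with $W \subset \Int W''$ and $W'' \subset \Int W'$, such that $W' \setminus \Int W''$ is a collar and there is a good function near $W''$ which equals $\phi$ near $W$.
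\end{lem}

\begin{proof}
The hypothesis on components allows us to cancel all handles of top index \cite[Theorem 8.1]{Milnor}. So $W'$ is obtained from $W$ by attaching handles of index less than $2n$, and we induct on their number.

First add a thin collar to $W$ inside the set where $\phi$ is defined, obtaining a domain $W^+$. If there are no handles, take $W'' = W^+$. Otherwise let $D$ be the core disc of the first handle, extended so that it meets $W^+$ exactly in $\pd D$, transversely to $\pd W^+$.

Let $B$ be a closed collar of $\pd D$ in $D$, thin enough that $\phi$ is defined near it. The fibres of the set $\mathcal{R}$ in \eqref{eqRelation} are non-empty and convex. A partition of unity therefore gives a section $\mathcal{F}$ of $\mathcal{R}$ near $D$ which is the $2$-jet of $\phi$ near $B$. Since $\mathcal{R}$ is open, holonomic approximation gives a diffeotopy $\eta^\tau$ and a good function near $\eta^1(D)$ which equals $\phi$ near $B$.

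The isotopy of $D$ is small and fixed near $B$. By isotopy extension we may thus assume that $\eta^\tau$ is compactly supported in $\Int W' \setminus W^+$. The new function and $\phi$ then glue to a good function on a neighbourhood $U$ of $W^+ \cup \eta^1(D)$.

The set $W^+ \cup D$ has arbitrarily small regular neighbourhoods $W_1$, and $W'$ is obtained from any of them by attaching the remaining handles. Choose one with $\eta^1(W_1) \subset U$, and apply the inductive hypothesis to $\eta^1(W_1)$.
\end{proof}

\subsection{The proof of Theorem \ref{thmMain}}

Choose an exhaustion $V = W_0 \subset W_1 \subset \cdots$ of $X$ by non-enclosing domains, with $W_k \subset \Int W_{k+1}$. To obtain one, take regular sublevel sets of an exhaustion function and add the relatively compact components of their complements. Every component of $W_{k+1} \setminus \Int W_k$ meets $\pd W_{k+1}$, since otherwise its interior would be a relatively compact component of $X \setminus W_k$.

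We construct, for each $k$, an almost complex structure $J_k$ and a good function $\phi_k$ near $W_k$, such that the $(k+1)$th pair agrees with the $k$th near $W_k$. For $k = 0$ we use the given pair, on a small enough neighbourhood of $V$.

Given $(J_k, \phi_k)$, choose a compatible almost complex structure $J'$ on $X$ which equals $J_k$ near $W_k$. Lemma \ref{lemHandle} gives a domain $W''$ and a good function $\phi'$ for $J'$ on a neighbourhood $U$ of $W''$, with $W_{k+1} \setminus \Int W''$ a collar. Lemma \ref{lemCollar} gives a symplectic immersion $g_{k+1}$ from a neighbourhood of $W_{k+1}$ into $U$, which is the identity near $W''$ and satisfies $g_{k+1}^{-1}(W'') = W''$. Put
\[
J_{k+1} = g_{k+1}^* J' \qquad \text{and} \qquad \phi_{k+1} = \phi' \circ g_{k+1}.
\]
As $g_{k+1}$ is a local symplectomorphism, $J_{k+1}$ is compatible with $\omega$. It sends points outside $V$ to points outside $V$, so $\phi_{k+1}$ is good. This completes the induction, and the pairs assemble to the desired $(J, \phi)$. The statement about closed curves is Lemma \ref{lemMax}.

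Finally suppose that $X$ is the interior of a compact manifold with boundary and that $J_0$ is globally defined. Choose the exhaustion so that $W_{k+1} \setminus \Int W_k$ is a collar for all $k \geq 1$. At the first step take $J' = J_0$, so that $J_1 = g_1^* J_0$. At each later step omit Lemma \ref{lemHandle}, and use Lemma \ref{lemCollar} to fold $W_{k+1}$ directly into the neighbourhood of $W_k$ on which the previous data are defined. The immersions $f_k = g_1 \circ \dots \circ g_k$ satisfy $f_{k+1} = f_k$ near $W_k$. They therefore define a symplectic immersion $f : X \rightarrow X$, and $J = f^* J_0$. \qed

\section{Toric surfaces}
\label{secSurfaces}

\subsection{The intersection form}

Let $X$ be a non-compact toric surface whose polyhedron has a vertex. Its compact toric divisors form a chain and give a basis of $H_2(X; \Z)$. Blowing down $(-1)$-curves in the chain for as long as possible gives the minimal model $Y$, and there are two cases \cite[Chapter 2]{Fulton}.
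\begin{enumerate}[(a)]
\item The fan has strictly convex support. Then $Y$ is the minimal resolution of an affine toric surface, and every curve in its (possibly empty) chain has square at most $-2$.
\item The fan is supported on a half-plane. Then $Y = \P^1 \times \C$, and we write $F$ for the class of the fibre $\P^1$.
\end{enumerate}
There is an orthogonal decomposition
\[
H_2(X; \Z) = H_2(Y; \Z) \oplus \Z E_1 \oplus \dots \oplus \Z E_k,
\]
where the $E_i$ are the total transforms of the exceptional curves. They satisfy $E_i \cdot E_i = -1$ and $c_1(E_i) = 1$.

In case (a), a non-zero class $A \in H_2(Y; \Z)$ with coefficients $a_1, \dots, a_r$ along the chain satisfies
\[
-A \cdot A \geq a_1^2 + \sum_{j < r} (a_j - a_{j+1})^2 + a_r^2 \geq 2.
\]
So the intersection form of $X$ is negative definite, and the exceptional classes are exactly $E_1, \dots, E_k$.

In case (b) the form is negative semidefinite with radical $\Z F$, and $c_1(F) = 2$. The exceptional classes are the $E_i$ and the $F - E_i$. Two distinct exceptional classes are orthogonal unless they are $E_i$ and $F - E_i$ for the same $i$.

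\subsection{The possible products}

\begin{lem}
\label{lemShape}
For each $J \in \JQH$ there are numbers $n_A \in \{0, 1\}$, indexed by exceptional classes, and $m \in \{0, 1\}$, such that for $a, b \in H^2(X)$ we have
\begin{equation}
\label{eqShape}
a * b = \sum_A n_A\, a(A)\, b(A)\, T^{\omega(A)} \PD(A) + m\, a(F)\, b(F)\, T^{\omega(F)}.
\end{equation}
The last term is absent in case (a).
\end{lem}

\begin{proof}
The classical product of $a$ and $b$ vanishes. By the dimension axiom, $\langle a, b, c \rangle_A$ with $A \neq 0$ can only be non-zero in two situations: $c \in H^2_c(X)$ and $c_1(A) = 1$, or $c \in H^4_c(X)$ and $c_1(A) = 2$.

In the first situation $A$ is not in the radical of the intersection form, so some compactly supported class pairs non-trivially with it. Every curve in class $A$ meets the support of this class. Since $J \in \JQH$, the whole moduli space in class $A$ is compact, and we let $n_A$ be its count. In the second situation we let $m_A$ be the count of curves through a point. By the divisor axiom it remains to determine these numbers.

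Compute them using a small generic perturbation $J'$ of $J$. The simple $J'$-spheres near the original curves are regular, and so have $c_1 \geq 1$. Hence a stable map with $c_1 = 1$ is a simple sphere. A stable map with $c_1 = 2$ is either a simple sphere or is supported on spheres with $c_1 = 1$. The latter spheres are isolated, so they miss a generic point.

For a simple sphere in class $A$, the adjunction formula gives
\[
A \cdot A = c_1(A) - 2 + 2\delta,
\]
where $\delta \geq 0$ vanishes exactly when the sphere is embedded \cite[\S2.6]{MS}. As $A \cdot A \leq 0$, we get $\delta = 0$ in both situations. In the first, $A$ is exceptional. In the second, $A \cdot A = 0$, so we are in case (b) and $A = F$. By positivity of intersections there is at most one sphere in an exceptional class, and at most one in class $F$ through a given point. Such embedded spheres are automatically regular and count positively \cite[\S3.3]{MS}. So each count is $0$ or $1$.
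\end{proof}

\begin{lem}
\label{lemAssoc}
In case (b) we have $m = n_{E_i}\, n_{F - E_i}$ for each $i$.
\end{lem}

\begin{proof}
Let $e_i = \PD(E_i)$, so that $\PD(F - E_i) = -e_i$. Let $h \in H^2(X)$ satisfy $h(F) = 1$ and $h(E_j) = 0$ for all $j$. Put
\[
q = m T^{\omega(F)}, \qquad q_i = n_{E_i} T^{\omega(E_i)}, \qquad q_i' = n_{F - E_i} T^{\omega(F - E_i)}.
\]
Then \eqref{eqShape} gives $e_i * e_j = 0$ for $i \neq j$, and
\begin{equation}
\label{eqTable}
e_i * e_i = (q_i - q_i') e_i, \qquad h * e_i = -q_i' e_i, \qquad h * h = q - \sum_j q_j' e_j.
\end{equation}
The identity $(h * h) * e_i = h * (h * e_i)$ becomes $q - q_i'(q_i - q_i') = (q_i')^2$. This says that $q = q_i q_i'$.
\end{proof}

\subsection{The proof of Theorem \ref{thmSurfaces}}

Let $J \in \JQH$, and put $S = \{A : n_A = 1\}$. In case (a) the classes in $S$ are automatically pairwise orthogonal, and the product is $*_S$. In case (b) with $m = 0$ the same holds by Lemma \ref{lemAssoc}. In case (b) with $m = 1$, that lemma forces every $n_A$ to be $1$, so there is at most one such product. It is the standard one, because $\Jstd$ has a unique curve in class $F$ through a generic point, namely a smooth fibre.

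The products on our list are distinct. This follows from \eqref{eqTable} in case (b), and from $e_i * e_i = n_{E_i} T^{\omega(E_i)} e_i$ in case (a). The number of choices of $S$ is $2^k$ in case (a) and $3^k$ in case (b). It remains to realise each $*_S$.

We first represent the classes in $S$ by disjoint embedded symplectic spheres. Move the centres of the $k$ successive blow-ups along generic holomorphic arcs. This gives a holomorphic family of smooth surfaces $X_s$ over a small disc, with $X_0 = X$, which is proper over the product of $Y$ with the disc. For small $s \neq 0$, the surface $X_s$ is the blow-up of $Y$ at $k$ distinct points, lying on distinct fibres in case (b).

Each exceptional class is then represented in $X_s$ by a smooth rational curve, either an exceptional curve or the strict transform of a fibre. Orthogonal classes have disjoint representatives. All of these curves lie over a fixed compact subset of $Y$. Trivialise the family smoothly near the preimage of this subset. The complex structure of $X_s$ converges there to $\Jstd$, so it is tamed by $\omega$ for small $s$. The curves are therefore symplectic spheres in $(X, \omega)$.

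By the symplectic neighbourhood theorem, each sphere has a neighbourhood isomorphic to a neighbourhood of the zero section in $\mathcal{O}_{\P^1}(-1)$, with a toric K\"ahler form. Give it the complex structure of this model and the function $\phi_0 = |z|^2 - \eps$, where $z$ is the blow-down map to $\C^2$. Let $V$ be the union of the tubes $\{\phi_0 \leq 0\}$ around the spheres representing $S$. For small $\eps$ these are disjoint, and their complement is connected.

Theorem \ref{thmMain} gives $J \in \JQH$ whose closed curves all lie in $V$. The map $z$ is constant on any such curve, so the non-constant ones are covers of the chosen spheres. Hence $n_A = 1$ exactly for $A \in S$, and $m = 0$. The product is $*_S$. \qed

\section{Threefolds}
\label{secThreefolds}

\subsection{Two local models}

Fix $\lambda > 0$. Let $N$ be the total space of $\mathcal{O}_{\P^1}(-1)^{\oplus 2}$, with a K\"ahler form $\omega_N$ giving the zero section $C$ area $\lambda$. Let $\Phi : N \rightarrow \C^4$ be the contraction of $C$. In a standard chart, with base coordinate $u$ and fibre coordinate $s \in \C^2$, it is $\Phi(u, s) = (s, us)$. Away from $C$ it is an embedding, so the non-constant closed curves in $N$ are the covers of $C$. Working in the two charts $|u| \leq 1$ and $|u^{-1}| \leq 1$, we see that
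\begin{equation}
\label{eqdPhi}
|\diff \Phi(v)| \geq c\, |\Phi|\, |v|
\end{equation}
for some $c > 0$ and all tangent vectors $v$ near $C$.

The function $p = s_1 + u s_2$ extends to a holomorphic map $N \rightarrow \C$ which is linear and surjective on each fibre of $N \rightarrow \P^1$. Its kernel is $\mathcal{O}(-2)$, and a smooth splitting identifies $N$ with $\mathcal{O}(-2) \times \C$.

For a smooth function $f : \C \rightarrow \C$, consider the pulled-back family
\[
N_f = \{(t, x) \in \C \times N : f(t) = p(x)\}, \qquad \pi(t, x) = t.
\]
The splitting identifies every $N_f$ with $\mathcal{O}(-2) \times \C$. We work on the relatively compact subset where $|t| < 2$ and $|\Phi| < 1$. Put
\[
\omega_f = \omega_N + K\, \pi^* \alpha,
\]
where $\alpha$ is the standard area form on $\C$. The fibres of $\pi$ are symplectic, and their $\omega_f$-orthogonal complement $\mathcal{H}$ does not depend on $K$. For large $K$ the form $\omega_f|_{\mathcal{H}}$ is a positive multiple of $\pi^* \alpha$, so $\omega_f$ is symplectic. A single $K$ works for any compact family of functions $f$.

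Define $J_f$ to be the complex structure of $N$ along the fibres of $\pi$, and the pullback of the complex structure of $\C$ on $\mathcal{H}$. It is compatible with $\omega_f$, and it makes $\pi$ holomorphic. Every closed connected $J_f$-curve thus lies in a fibre. The non-constant ones are exactly the covers of the spheres $\{t\} \times C$ with $f(t) = 0$. Each of these spheres has area $\lambda$ and normal bundle of degree $-2$, so it has $c_1 = 0$.

Write $N_+$ and $N_-$ for the models given by $f(t) = t$ and $f(t) = \bar{t}$. Each contains a single such sphere, which we again call $C$.

\begin{lem}
\label{lemSign}
The degree $d$ covers of $C$ contribute $1/d^3$ in $N_+$ and $-1/d^3$ in $N_-$.
\end{lem}

\begin{proof}
The model $N_+$ is an open subset of $N$ with its usual complex structure, so its contribution is $1/d^3$ by (G3).

Consider a non-degenerate zero of a general $f$. Near this zero we can deform $f$ to its linearisation, and then along a path in $\mathrm{GL}_2(\R)$, without creating further zeros. By (G1), the contribution of the zero depends only on the sign of $\det \diff f$. It therefore equals that of $N_+$ or $N_-$.

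Now consider $f_\sigma(t) = (\operatorname{Re} t)^2 - \sigma + i \operatorname{Im} t$ for $\sigma \in [-1, 1]$. All zeros lie in $\{|t| \leq 1\}$, so the parametrised moduli space in each degree is compact. For $\sigma = -1$ there are no zeros. For $\sigma = 1$ there are two, non-degenerate and of opposite signs. By (G1) their contributions sum to zero.
\end{proof}

\begin{lem}
\label{lemConvex}
In each of $N_\pm$, the function $\chi = |\Phi|^2 + M |t|^2$ is strictly plurisubharmonic on a punctured neighbourhood of $C$ when $M$ is large.
\end{lem}

\begin{proof}
Write $J$ for $J_f$. Decompose a tangent vector as $v + w$, with $v$ tangent to the fibre of $\pi$ and $w \in \mathcal{H}$. Since $\pi$ is holomorphic, the Levi form of $|t|^2$ on $v + w$ is $4 |\diff \pi(w)|^2 \geq c' |w|^2$ for some $c' > 0$.

Since $\Phi$ is holomorphic along the fibres, the Levi form of $|\Phi|^2$ on $v$ is $4 |\diff \Phi(v)|^2$. To estimate its other terms, use
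\[
-\diff \diff^c |\Phi|^2 = -2 \langle \diff \Phi \wedge (\diff \Phi \circ J) \rangle - 2 \langle \Phi, \diff (\diff \Phi \circ J) \rangle,
\]
where the brackets denote the real inner product on $\C^4$. Evaluate this on $(v, Jw)$ or $(w, Jv)$. Each product in the first summand contains a factor $\diff \Phi(v)$ or $\diff \Phi(Jv) = i\, \diff \Phi(v)$. The second summand is $O(|\Phi|\, |v|\, |w|)$. By \eqref{eqdPhi}, both are $O(|\diff \Phi(v)|\, |w|)$. So near $C$ we have
\[
L_\chi(v + w) \geq 4 |\diff \Phi(v)|^2 - c'' |\diff \Phi(v)|\, |w| - c'' |w|^2 + M c' |w|^2,
\]
with $c''$ independent of $M$. For large $M$ this is at least $|\diff \Phi(v)|^2 + |w|^2$. Away from $C$ that is positive for $v + w \neq 0$, by \eqref{eqdPhi}.
\end{proof}

The function $\chi$ is a positive definite quadratic form on each fibre of $N \rightarrow \P^1$. Its small sublevel sets are therefore tubular neighbourhoods of $C$.

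\subsection{The proof of Theorem \ref{thmThreefolds}}

Represent each $A_i$ by a map from $S^2$, and give $S^2$ an area form of total area $\omega(A_i)$. The pullback of $TX$ is a rank $3$ complex bundle over $S^2$, so it contains a copy of $TS^2$. Gromov's $h$-principle for symplectic immersions of positive codimension \cite[\S3.4.2]{Gromov}, \cite[Chapter 16]{EM} says that under these conditions the map is homotopic to a symplectic immersion.

Take $|n_i|$ copies of this immersed sphere for each $i$. Being a symplectic surface is a $C^1$-open condition, and $X$ has dimension $6$. After a generic perturbation the spheres are therefore embedded, symplectic and pairwise disjoint.

Each sphere has normal bundle of degree $-2$, since $c_1(A_i) = 0$. By the symplectic neighbourhood theorem it has a neighbourhood isomorphic to a neighbourhood of $C$ in either $N_+$ or $N_-$, with $\lambda = \omega(A_i)$. Use $N_+$ if $n_i > 0$ and $N_-$ if $n_i < 0$. Transport the almost complex structure of the model and the function $\phi_0 = \chi - \eps$, and let $V$ be the union of the tubes $\{\phi_0 \leq 0\}$.

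For small $\eps$ the tubes are disjoint and have connected complement. By Lemma \ref{lemConvex}, the hypotheses of Theorem \ref{thmMain} hold. We obtain $J \in \JQH$ whose non-constant closed curves are exactly the covers of our spheres. Lemma \ref{lemSign} and (G1) give the stated invariants. By the divisor axiom, the degree $d$ covers of the spheres in class $A_i$ add
\[
\frac{n_i}{d^3} \cdot d^3\, a(A_i)\, b(A_i)\, T^{d\, \omega(A_i)} \PD(A_i)
\]
to $a * b$. Summing over $d$ and $i$ gives the formula for the product. \qed

\section{Further discussion}
\label{secFurther}

\subsection{Structures which can be perturbed}

To achieve transversality by classical methods one needs to modify $J$ on compact sets. This suggests a strengthening of the condition defining $\JQH$.

\begin{defn}
An almost complex structure $J$ is \emph{robust} if for each compact $K \subset X$ and each $E > 0$ there is a compact $K' \subset X$ with the following property. For every $J'$ which equals $J$ outside $K$, all stable $J'$-spheres of area at most $E$ which meet $K$ lie in $K'$.
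\end{defn}

By the maximum principle, $J$ is robust if it admits an exhaustion function which is plurisubharmonic outside a compact set. This covers structures of contact type. By the monotonicity lemma, geometrically bounded structures are also robust. The next statement is a variant of Groman's invariance theorem \cite[Theorem 4.14]{Groman}. Its proof adapts the interpolation used for discs in the monotone case in \cite[\S4.3]{Smith}, which is credited there in part to Ritter.

\begin{prop}
\label{propRobust}
Let $X$ be a non-compact toric variety whose polyhedron has a vertex. Then every robust $J$ defines the same quantum product as $\Jstd$. In particular $QH^*(X, J)$ is the Jacobian ring of \cite{Smith}, whether or not $X$ is monotone.
\end{prop}

\begin{proof}
Write the polyhedron as $\Delta = \{x : \ell_j(x) \geq 0\}$, where $\ell_j(x) = \ip{x}{\nu_j} + \lambda_j$. Up to a constant rescaling of the form, $X$ is the K\"ahler quotient of a level set in a complex vector space, on which $|w_j|^2 = 2 \ell_j(x)$. Choose non-zero lattice vectors $m_1, \dots, m_r$ generating the recession cone of $\Delta$, scaled so that $\sum_j \ip{m_i}{\nu_j}$ has the same value $d > 0$ for all $i$. The monomials $\prod_j w_j^{\ip{m_i}{\nu_j}}$ have degree $d$, and define a holomorphic map $G : X \rightarrow \C^r$.

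Each $x \in \Delta$ has the form $x_0 + \sum_i t_i m_i$, with $t_i \geq 0$ and $x_0$ in the convex hull of the vertices. Then $\ell_j(x) \geq t_i \ip{m_i}{\nu_j}$, so $|G|^2 \geq (2 t_i)^d$ for every $i$. It follows that $|w|^2 = O(1 + |G|^{2/d})$, so $G$ is proper. Horizontal lifts of tangent vectors preserve length up to a constant, so also
\begin{equation}
\label{eqdG}
|\diff G| = O(|w|^{d-1}) = O(|G|^{1 - 1/d}) \qquad \text{on } \{|G| \geq 1\}.
\end{equation}

Let $R \geq 2$, and let $J'$ equal $\Jstd$ on $\{|G| \leq 2R\}$. Suppose a closed connected $J'$-curve $u$ meets both $\{|G| < R\}$ and $\{|G| \geq R\}$. Then a non-constant branch of $G \circ u$ passes through a point of norm $R$. Over the ball of radius $R/2$ about this point, the image of $G \circ u$ contains a closed analytic curve through the centre. By Lelong's inequality this curve has Euclidean area at least $\pi R^2/4$. By \eqref{eqdG}, $u$ therefore has area at least $c R^{2/d}$, with $c > 0$ independent of $R$ and $J'$.

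Now fix an area bound $E$ and a compactly supported insertion. Take $R$ so large that $c R^{2/d} > E$ and the insertion is supported in $\{|G| < R\}$. Choose $J'$ as above which equals $J$ outside a compact set. The relevant $J'$-curves and $\Jstd$-curves of area at most $E$ all lie in $\{|G| < R\}$, where the two structures agree. So their invariants agree in this range. A path from $J'$ to $J$ which is constant outside a compact set has compact parametrised moduli spaces, by robustness. So the invariants of $J'$ and $J$ agree as well, and $E$ was arbitrary.
\end{proof}

Thus none of the non-standard products in Theorems \ref{thmSurfaces} and \ref{thmThreefolds}, for toric $X$, comes from a robust structure.

\subsection{Remaining questions}

For a toric Calabi--Yau threefold, can one prescribe infinitely many non-zero invariants? For the canonical bundle of $\P^2$, every sphere of positive area meets the zero section. The spheres would have to accumulate, so Theorem \ref{thmMain} does not apply directly. It would also be interesting to know whether a monotone toric variety of complex dimension at least three has only finitely many quantum products, as toric surfaces do.

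\end{document}
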